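# Resolving New Keynesian Anomalies with a Comparison Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michaillat and Saez (2021) show that a large enough marginal utility of wealth removes three anomalies of the New Keynesian model at the zero lower bound: the collapse of output and inflation, and the explosive effects of forward guidance and government spending. Their proof follows trajectories through phase diagrams. This paper gives a short analytic proof. In backward time, output and inflation reinforce each other, so a positive gap between the economy and its steady state stays positive. One matrix-vector product then shows that the gap explodes in the standard model and dies out with wealth in the utility function. Each anomaly and its resolution follow in a few lines.

## 1. Introduction

A long spell at the zero lower bound (ZLB) makes the New Keynesian model behave strangely. Output and inflation collapse (Werning 2012), while forward guidance and government spending become arbitrarily powerful (Carlstrom, Fuerst, and Paustian 2015; Cochrane 2017). Michaillat and Saez (2021), henceforth MS, show that all three anomalies disappear when households care enough about wealth. This result, their propositions 1–5, is the theorem proved here.

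MS argue from phase diagrams. They read the global behavior of trajectories from the diagrams, locate the economy relative to an unstable line, and obtain one threshold from the continuity of a hitting time on a compact triangle. Related results have been proved by linear algebra, through closed-form solutions (Farhi and Werning 2012; Cochrane 2017; Ma and Roulleau-Pasdeloup 2026) or stability conditions (Gibbs and McClung 2019; Gabaix 2020). Those arguments require a linear model, whereas the Euler equation of MS is nonlinear.

We replace the diagrams with two observations. First, when the policy rate is zero and time runs backward, each of output and inflation pushes the other up. Inequalities between the economy and suitable fixed points therefore persist. Second, the vector whose slope is halfway between those of the Euler and Phillips lines is stretched by the standard dynamics, and shrunk once the Euler line is the steeper one. The first observation gives every bound in the theorem, and the second gives every limit. Neither requires eigenvectors or constant coefficients, so the nonlinear system needs no separate argument.

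The tools are classical. The first observation is the comparison principle of Müller (1927) and Kamke (1932); see Smith (1995, chap. 3). The second uses a positive test vector, a standard device for positive systems (Rantzer 2015). Both are proved below. Solving backward from the end of the ZLB follows Werning (2012) and MS, and our floors and ceilings play the part of the triangles in MS. The contribution is to reduce the whole theorem to these two facts.

The resolution of the anomalies is proved for the exact and the linearized systems, except that government spending is studied only in linearized form, as in MS. The anomalies themselves are proved for the linearized system. The infinite limits that MS state hold only there: appendix B shows this and describes what happens instead in the exact system.

## 2. New Keynesian Model with Wealth in the Utility Function

We take from MS the equations of the model and the definition of equilibrium. None of their results is used.

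### 2.1. Euler Equation and Phillips Curve

Let $\pi$ be inflation, $i$ the policy rate, $r^n$ the natural rate of interest, and $g$ government spending. Let $\delta>0$ be the discount rate and $w=u'(0)$ the marginal utility of wealth. Every version of the model takes the form

$$
\dot x=\rho\,[\,i-\pi-r^n+wx\,],\qquad \dot\pi=\delta\,[\,\pi-k(x+\chi g)\,]. \tag{1}
$$

In the basic model, $g=0$ and $x=y-y^n$ is the gap between output and its natural level, with

$$
y^n=\frac{(\epsilon-1)a}{\epsilon\kappa},\qquad k=\frac{\epsilon\kappa}{\delta\gamma a},\qquad r^n=\delta-\sigma-wy^n .
$$

Here $\epsilon>1$ is the elasticity of substitution and $\sigma\ge0$ is an interest-rate spread. The positive parameters $a$, $\kappa$, and $\gamma$ measure technology, the disutility of labor, and the cost of changing prices. The *exact* system has $\rho=y(t)>0$. The *linearized* system has a constant $\rho>0$.

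The model with government spending is linearized. There $x=c-c^n$ is the gap between private consumption and its natural level, output is $y=c+g$, and

$$
\rho=c^n>0,\qquad k=(1+\eta)\frac{\epsilon\kappa}{\delta\gamma a}\Big(\frac{\epsilon-1}{\epsilon}\Big)^{\eta/(1+\eta)},\qquad \chi=\frac{\eta}{1+\eta},
$$

where $\eta>0$ is the inverse Frisch elasticity.

**Definition.** The NK model has $w=0$. The WUNK model has $w>k$.

### 2.2. Natural Rate of Interest and Monetary Policy

In normal times, $r^n>0$, $g=0$, and $i=r^n+\phi\pi$ with $\phi\ge0$. Policy is active if $\phi>1$ and passive if $\phi<1$. At the ZLB, $r^n=r^z<0$ and $i=0$. During forward guidance, $r^n=r^f>0$ and $i=0$.

Write $v=(x,\pi)$. An equilibrium is a continuous solution of (1) that is at the natural steady state, $v=0$, once normal times resume.

For vectors, $\ge$ and $|\cdot|$ apply to each coordinate, and $\gg$ means strict inequality in both. Likewise, $v\to\pm\infty$ refers to both coordinates.

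### 2.3. Properties of the Euler-Phillips System

With $i=0$, a steady state solves $\pi=wx-r^n$ and $\pi=k(x+\chi g)$. The unique solution is

$$
\bar v=\frac{r^n}{w-k}\,(1,k)+g\,d,\qquad\text{where}\quad d=\frac{k\chi}{w-k}\,(1,w). \tag{2}
$$

For $g=0$, we denote it by $v^z$ at the ZLB and by $v^f$ during forward guidance. Its coordinates, and the corresponding output, carry the same superscripts. Equation (2) gives the following signs.

| Phase | NK model | WUNK model |
|---|---|---|
| ZLB | $v^z\gg0$ | $v^z\ll0$ |
| Forward guidance | $v^f\ll0$ | $v^f\gg0$ |

In the exact WUNK system, the ZLB steady state must have positive output:

$$
y^z=\frac{\delta-\sigma-(\epsilon-1)/(\delta\gamma)}{w-k}>0 .
$$

We assume this, since otherwise the steady state in the theorem does not exist. The restriction $\delta^2>(\epsilon-1)/\gamma$ in MS is the same condition at $\sigma=0$.

The classification of steady states is the usual computation, as in appendix D of MS. The Jacobian of (1) at a steady state is

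$$
\begin{pmatrix}\rho w&\rho(\phi-1)\\-\delta k&\delta\end{pmatrix},
$$

with $\phi=0$ at the ZLB. Its trace is positive and its determinant is $\rho\delta[w+(\phi-1)k]$. So the steady state is a source if $w+(\phi-1)k>0$ and a saddle if $w+(\phi-1)k<0$. In normal times, the steady-state equations reduce to $\pi=kx$ and $[w+(\phi-1)k]x=0$, which force $v=0$ in both cases. This proves the first two propositions.

**Proposition 1.** *In normal times, the only steady state has $y=y^n$, $\pi=0$, and $i=r^n>0$. In the NK model it is a source under active policy and a saddle under passive policy. In the WUNK model it is a source for every $\phi\ge0$.*

**Proposition 2.** *At the ZLB there is exactly one steady state. In the NK model it is a saddle, with $y^z>y^n$ and $\pi^z>0$. In the WUNK model it is a source, with $y^z<y^n$ and $\pi^z<0$.*

These properties are local. The rest of the theorem is global, and rests on the next section.

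## 3. Comparison Principle in Backward Time

Consider a phase with $i=0$. Let $v_\tau$ be the position of the economy when time $\tau$ remains until the end of the phase, and let a prime denote $d/d\tau$. Then (1) becomes

$$
v'=Av+b,\qquad A=\begin{pmatrix}-\rho w&\rho\\ \delta k&-\delta\end{pmatrix},\qquad b=(\rho r^n,\ \delta k\chi g). \tag{3}
$$

In the exact system, we regard $\rho$ as a given positive function of $\tau$, namely output along the path being studied. Equation (3) is then linear in every case. What follows applies on any interval on which the path exists.

### 3.1. Floors and Ceilings

The off-diagonal entries of $A$ are positive, and this makes signs persist. Suppose that $z'=Az+f$, with $f$ continuous, $f\ge0$, and $z_0\ge0$. On a compact interval, pick $N$ so that all entries of $B=A+NI$ are positive. Then $\tilde z=e^{N\tau}z$ solves

$$
\tilde z'=B\tilde z+e^{N\tau}f .
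$$

Its Picard iterates, started from zero, are nonnegative, so $\tilde z\ge0$. The equation then shows that $\tilde z$ is nondecreasing. If $z_0\ne0$ or $f_0\neq0$, it follows that $\tilde z_\tau\ne0$ for $\tau>0$. Hence $\tilde z'_\tau\gg0$ and $\tilde z_\tau\gg0$ for $\tau>0$.

Now take a fixed point $P=(P_x,P_\pi)$ of the plane. We have $(v-P)'=A(v-P)+F(P)$, where

$$
F(P)=AP+b=\big(\rho\,[r^n+P_\pi-wP_x],\ \ \delta\,[k(P_x+\chi g)-P_\pi]\big). \tag{4}
$$

Call $P$ a *floor* if $F(P)\ge0$ and a *ceiling* if $F(P)\le0$. These signs do not depend on $\rho$. The steady state $\bar v$ is the only point that is both. Applying the previous paragraph to $\pm(v-P)$ completes the proof of the first lemma.

**Lemma 1.** *If $z'=Az+f$ with $f\ge0$ continuous and $z_0\ge0$, then $z\ge0$. If also $z_0\neq0$ or $f_0\ne0$, then $z_\tau\gg0$ for $\tau>0$. In particular, unless $v_0=P=\bar v$:*

- *if $P$ is a floor and $v_0\ge P$, then $v_\tau\gg P$ for $\tau>0$;*
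- *if $P$ is a ceiling and $v_0\le P$, then $v_\tau\ll P$ for $\tau>0$.*

### 3.2. Growth and Decay

The gap $z=v-\bar v$ solves $z'=Az$. To measure it, set $\theta=(w+k)/2$ and $q=(1,\theta)$. Then

$$
Aq=\frac{k-w}{2}\,(\rho,\delta). \tag{5}
$$

Suppose that $\rho\ge\underline\rho$ for a constant $\underline\rho>0$, and let

$$
\lambda=\frac{|k-w|}{2}\min\Big(\underline\rho,\frac{\delta}{\theta}\Big)>0 .
$$

By (5), $Aq\ge\lambda q$ in the NK model and $Aq\le-\lambda q$ in the WUNK model.

Let $C>0$. In the NK model, $z-Ce^{\lambda\tau}q$ solves the equation of lemma 1 with $f=Ce^{\lambda\tau}(Aq-\lambda q)\ge0$. In the WUNK model, $Ce^{-\lambda\tau}q\pm z$ solves it with $f=-Ce^{-\lambda\tau}(Aq+\lambda q)\ge0$. Lemma 1 therefore gives the second lemma.

**Lemma 2.** *Let $z'=Az$, $\rho\ge\underline\rho>0$, and $C>0$.*

- *In the NK model, $z_0\ge Cq$ implies $z_\tau\ge Ce^{\lambda\tau}q$. Hence $z\to+\infty$ if $z\gg0$ at some time.*
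- *In the WUNK model, $|z_0|\le Cq$ implies $|z_\tau|\le Ce^{-\lambda\tau}q$. Hence $z\to0$.*

## 4. The Three Anomalies and Their Resolution

Each subsection proves a proposition and then records it. The NK system is linearized throughout. The WUNK system may be exact or linearized in sections 4.1 and 4.2. Arguments in parentheses, as in $y(0)$, refer to calendar time.

### 4.1. Drop in Output and Inflation

The ZLB binds on $(0,T)$, and normal times follow. Thus $v_0=0$, and the position at calendar time $0$ is $v_T$. The origin is a ceiling because $F(0)=(\rho r^z,0)\le0$. So $v_\tau\ll0$ for $\tau>0$ in both models.

In the NK model, $v^z-v$ starts at $v^z\gg0$. By lemma 2, $v\to-\infty$.

In the WUNK model, the path starts above the floor $v^z\ll0$, so $v^z\ll v_\tau\ll0$ for $\tau>0$. In the exact system, these bounds keep the path bounded and output above $y^z>0$. The path therefore exists for all $\tau$, and we can take $\underline\rho=y^z$. By lemma 2, $v\to v^z$.

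**Proposition 3.** *During a ZLB episode on $(0,T)$, $y(t)<y^n$ and $\pi(t)<0$.*

- *In the NK model, $y(0)$ and $\pi(0)$ tend to $-\infty$ as $T\to\infty$.*
- *In the WUNK model, $y(t)>y^z$ and $\pi(t)>\pi^z$ on $(0,T)$, and $(y(0),\pi(0))\to(y^z,\pi^z)$ as $T\to\infty$.*

The NK statement appears in Werning (2012). Gabaix (2020) obtains a counterpart of the WUNK statement under bounded rationality.

### 4.2. Forward Guidance

The ZLB binds on $(0,T)$, forward guidance operates on $(T,T+\Delta)$, and normal times follow. The forward-guidance path starts from $0$ and, after backward time $\Delta$, reaches a point $E_\Delta$. The ZLB path starts from $E_\Delta$. During forward guidance the origin is a floor, because $F(0)=(\rho r^f,0)\ge0$. So $v\gg0$ on $[T,T+\Delta)$ in both models.

In the NK model, the gap $v-v^f$ starts at $-v^f\gg0$, so $E_\Delta\to+\infty$ as $\Delta\to\infty$, by lemma 2. Choose $\Delta^*$ such that $E_\Delta\gg v^z$ for all $\Delta>\Delta^*$. For such $\Delta$, let $C_\Delta>0$ be the largest number with $E_\Delta-v^z\ge C_\Delta q$. Then $C_\Delta\to\infty$ as $\Delta\to\infty$. During the ZLB, lemma 2 gives

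$$
v_\tau\ \ge\ v^z+C_\Delta e^{\lambda\tau}q\ \gg\ 0 . \tag{6}
$$

So the whole episode is a boom, and $v_T\to+\infty$ when either $T$ or $\Delta$ tends to infinity.

In the WUNK model, $v^f\gg0$ is a ceiling during forward guidance. It remains a ceiling at the ZLB, where (4) gives

$$
F(v^f)=\big(\rho\,[r^z-(w-k)x^f],\ 0\big)\le0 .
$$

At the ZLB the path also starts above the floor $v^z$. Hence $v^z\ll v\ll v^f$ in both phases. As before, the exact path exists and has $\rho\ge y^z$.

Fix $C$ with $v^f-v^z\le Cq$. This constant depends on neither $T$ nor $\Delta$, and lemma 2 gives

$$
v^z\ \ll\ v_T\ \le\ v^z+Ce^{-\lambda T}q . \tag{7}
$$

So $v_T\to v^z$, uniformly in $\Delta$. Since $\pi^z=kx^z<0$ and $\theta>k$, the right-hand side of (7) is negative in both coordinates once $T$ exceeds $T^*=\lambda^{-1}\ln(C\theta/|\pi^z|)$.

**Proposition 4.** *Let a ZLB episode of length $T$ be followed by forward guidance of length $\Delta$.*

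- *In the NK model, there is a $\Delta^*$, independent of $T$, such that $y(t)>y^n$ and $\pi(t)>0$ on $(0,T+\Delta)$ whenever $\Delta>\Delta^*$. Moreover, $y(0)$ and $\pi(0)$ tend to $+\infty$ as $\Delta\to\infty$ for any $T$, and as $T\to\infty$ for any $\Delta>\Delta^*$.*
- *In the WUNK model, there is a $T^*$, independent of $\Delta$, such that $y(0)<y^n$ and $\pi(0)<0$ whenever $T>T^*$. As $T\to\infty$, $(y(0),\pi(0))\to(y^z,\pi^z)$, uniformly in $\Delta$. For all $T$ and $\Delta$, $y(t)<y^f$ and $\pi(t)<\pi^f$ on $(0,T+\Delta)$.*

Inequality (7) replaces the compactness argument of MS and makes $T^*$ explicit. The proof also allows $w$ to differ between the two phases, as it does when a rise in the marginal utility of wealth causes the ZLB, provided that $w>k$ in both.

### 4.3. Government Spending

The ZLB binds on $(0,T)$, the government spends $g$ during that time, and normal times follow. The matrix $A$ is constant, so the path is affine in $g$:

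$$
v_\tau(g)=v_\tau(0)+g\mu_\tau,\qquad\text{where}\quad \mu'=A\mu+(0,\delta k\chi),\quad \mu_0=0 .
$$

Writing $c(t;g)$ for consumption at time $t$, MS define the multiplier for an increment $s>0$ as

$$
m(g,s)=1+\frac{c(0;g+s/2)-c(0;g-s/2)}{s}.
$$

For all $g$ and $s$, this is $1$ plus the first coordinate of $\mu_T$. By (2), the steady state is $v^g=v^z+gd$; denote its consumption by $c^g=c^n+x^g$. Since $Ad=-(0,\delta k\chi)$, the gap $\mu-d$ solves $z'=Az$, starting from $-d$.

In the NK model, $-d=(\chi,0)$ is nonnegative and nonzero. So $\mu_1-d\gg0$ by lemma 1, and $\mu\to+\infty$ by lemma 2. The multiplier thus diverges at every $g$. Next, at $\tau=1$,

$$
v_1(g)-v^g=[v_1(0)-v^z]+g(\mu_1-d).
$$

Both coordinates are positive for all $g$ above some $g^*>0$. For those $g$, lemma 2 gives $v_\tau(g)\to+\infty$.

In the WUNK model, $\mu\to d$ by lemma 2, so the multiplier tends to $1+k\chi/(w-k)$. To bound consumption, let $\xi=\max(x^g,0)$ and $P=(\xi,\,w\xi-r^z)$. Then $P\ge0$ and $P\ne0$. By (2) and (4),

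$$
F(P)=\big(0,\ \delta(w-k)(x^g-\xi)\big)\le0 .
$$

So $P$ is a ceiling, and $x_\tau<\xi$ for $\tau>0$.

**Proposition 5.** *Let the government spend $g>0$ during a ZLB episode on $(0,T)$.*

- *In the NK model, there is a $g^*$ such that $c(0;g)\to+\infty$ as $T\to\infty$ for every $g>g^*$. Moreover, $m(g,s)\to+\infty$ as $T\to\infty$ for every $s>0$, at $g=g^*$ and at every other $g$.*
- *In the WUNK model, $c(t;g)<\max(c^g,c^n)$ on $(0,T)$ for every $T$. For all $g$ and $s$,*

$$
\lim_{T\to\infty}m(g,s)=1+\frac{k\chi}{w-k}=1+\frac{\eta}{\frac{u'(0)\delta\gamma a}{\epsilon\kappa}\left(\frac{\epsilon}{\epsilon-1}\right)^{\eta/(1+\eta)}-(1+\eta)} .
$$

The growth of the NK multiplier with the horizon can also be seen in the explicit solutions of Farhi and Werning (2012) and Cochrane (2017).

## 5. Conclusion

The theorem of MS comes down to two facts: the off-diagonal entries of $A$ are positive, and the vector $Aq$ has the sign of $k-w$. The first fact bounds the economy, and the second decides whether gaps explode or vanish.

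The NK arguments of section 4 use only $w<k$. All three anomalies therefore persist in the linearized system for every $w\in[0,k)$, so the threshold in the WUNK condition cannot be lowered.

## References

Carlstrom, Charles T., Timothy S. Fuerst, and Matthias Paustian. 2015. "Inflation and Output in New Keynesian Models with a Transient Interest Rate Peg." *Journal of Monetary Economics* 76: 230–243.

Cochrane, John H. 2017. "The New-Keynesian Liquidity Trap." *Journal of Monetary Economics* 92: 47–63.

Farhi, Emmanuel, and Iván Werning. 2012. "Fiscal Multipliers: Liquidity Traps and Currency Unions." NBER Working Paper 18381.

Gabaix, Xavier. 2020. "A Behavioral New Keynesian Model." *American Economic Review* 110 (8): 2271–2327.

Gibbs, Christopher G., and Nigel McClung. 2019. "Does My Model Predict a Forward Guidance Puzzle?" Bank of Finland Research Discussion Paper 19/2019.

Kamke, Erich. 1932. "Zur Theorie der Systeme gewöhnlicher Differentialgleichungen II." *Acta Mathematica* 58: 57–85.

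Ma, Haochun, and Jordan Roulleau-Pasdeloup. 2026. "A Step Towards a Solution to the Confidence-Driven Liquidity Trap Morass." arXiv:2511.04782.

Ma, Haochun, Jordan Roulleau-Pasdeloup, and Zhongxi Zheng. 2026. "Unpacking Persistent Liquidity Traps." arXiv:2612.22292.

Michaillat, Pascal, and Emmanuel Saez. 2021. "Resolving New Keynesian Anomalies with Wealth in the Utility Function." *Review of Economics and Statistics* 103 (2): 197–215. Numbering follows the December 2019 version, arXiv:1905.13645.

Müller, Max. 1927. "Über das Fundamentaltheorem in der Theorie der gewöhnlichen Differentialgleichungen." *Mathematische Zeitschrift* 26: 619–645.

Rantzer, Anders. 2015. "Scalable Control of Positive Systems." *European Journal of Control* 24: 72–80.

Smith, Hal L. 1995. *Monotone Dynamical Systems*. Providence, RI: American Mathematical Society.

Werning, Iván. 2012. "Managing a Liquidity Trap: Monetary and Fiscal Policy." Revision of NBER Working Paper 17344.

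## Appendix A. Smallest thresholds in the NK model

The proof above does not use the appendices. Propositions 4 and 5 assert only that $\Delta^*$ and $g^*$ exist. MS also describe the smallest such values graphically, and we compute them here, for the linearized NK system with the same $\rho$ in both phases. Ma, Roulleau-Pasdeloup, and Zheng (2026) find a related knife edge for inflation at the exit from a peg.

Let $\alpha>0$ solve $\alpha(\alpha+\delta)=\rho\delta k$. Set $\beta=\alpha+\delta$ and $L(v)=\beta x+\rho\pi$. By (3),

$$
L(v)'=\alpha L(v)+\rho\,(\beta r^n+\delta k\chi g). \tag{8}
$$

The kernel of $L$ is spanned by $(\rho,-\beta)$, an eigenvector of $A$ with eigenvalue $-\beta$. So a path with $L(v_0)=L(\bar v)$ runs along the segment from $v_0$ to $\bar v$.

**Forward guidance.** By (8), $L(E_\Delta)=\rho\beta r^f(e^{\alpha\Delta}-1)/\alpha$ and $L(v^z)=-\rho\beta r^z/\alpha$. These are equal at

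$$
\Delta^\circ=\frac1\alpha\ln\Big(1-\frac{r^z}{r^f}\Big).
$$

At $\Delta^\circ$, the ZLB path is a segment between two positive points, so it is positive and bounded.

For $h>0$, the difference $E_{\Delta+h}-E_\Delta$ solves $z'=Az$ as a function of $\Delta$, starting from $E_h\gg0$. So $E_\Delta$ is strictly increasing in both coordinates. Now apply lemmas 1 and 2 to the difference between the ZLB paths for $\Delta$ and $\Delta^\circ$. If $\Delta>\Delta^\circ$, the path is positive and tends to $+\infty$. If $\Delta<\Delta^\circ$, it tends to $-\infty$. Hence $\Delta^\circ$ is the smallest valid $\Delta^*$.

**Government spending.** By (8), $L(v^g)=L(0)$ at

$$
g^\circ=-\frac{\beta r^z}{\delta k\chi},
$$

so $v_\tau(g^\circ)$ is bounded. Since $v_\tau(g)=v_\tau(g^\circ)+(g-g^\circ)\mu_\tau$ and $\mu\to+\infty$, consumption tends to $+\infty$ for $g>g^\circ$ and to $-\infty$ for $g<g^\circ$. Hence $g^\circ$ is the smallest valid $g^*$.

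## Appendix B. Anomalies in the exact NK system

In backward time, the exact NK system is

$$
\frac{y'}{y}=r^n+\pi,\qquad \pi'=\delta(kx-\pi).
$$

**Drop in output and inflation.** The origin is still a ceiling at the ZLB, so $\pi\le0$ and $0<y_\tau\le y^ne^{r^z\tau}$. Also,

$$
\pi_\tau=\delta k\int_0^\tau e^{-\delta(\tau-s)}x_s\,ds .
$$

The path therefore exists for all $\tau$, with $y\to0$ and $\pi\to-ky^n$. Output collapses to zero, as MS note, but inflation has the finite limit $-(\epsilon-1)/(\delta\gamma)$.

**Forward guidance.** Consider either the forward-guidance phase, or a ZLB phase that starts from $E_\Delta\gg v^z$. By lemma 1, $v\ge0$ and $v\gg\bar v$ for as long as the path exists. In particular $\rho\ge y^n$, so lemma 2 applies.

Suppose that the path existed for all $\tau$. Then $y$ and $\pi$ would tend to infinity, and eventually $x\ge y/2$. From then on, $W=y\pi$ would satisfy

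$$
\frac{W'}{W}=r^n-\delta+\pi+\frac{\delta kx}{\pi}\ \ge\ r^n-\delta+\pi+\frac{\delta kW}{2\pi^2}\ \ge\ r^n-\delta+\min\Big(1,\frac{\delta k}{2}\Big)W^{1/3}.
$$

The last step follows by separating the cases $\pi\ge W^{1/3}$ and $\pi<W^{1/3}$. Since $W\to\infty$, this inequality forces $W$ to blow up in finite time, a contradiction.

So the path ends at a finite horizon. Up to that horizon, $y$ increases because $\pi>\bar\pi=-r^n$, and $e^{\delta\tau}\pi$ increases because $x\ge0$. If either were bounded, the equations would bound the other and the path could be continued. Both $y$ and $\pi$ therefore tend to $+\infty$.

It follows that $E_\Delta\to+\infty$ as $\Delta$ rises to a finite limit. For $\Delta$ close to that limit, $E_\Delta\gg v^z$. The ZLB episode is then a boom, and $y(0)$ and $\pi(0)$ tend to $+\infty$ as $T$ rises to a finite limit. Beyond these limits no equilibrium path exists. The forward-guidance anomaly is thus present in the exact system too, but the limits $\Delta\to\infty$ and $T\to\infty$ in the NK part of proposition 4 are meaningful only after linearization.
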